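\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Qm}{Q^s_{\max}}

\title{\textbf{Crossed channel flows and a short proof of the\\ $1/3$ law for optimal scalar transport between walls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}
\begin{abstract}
We study how much heat a steady incompressible flow of mean enstrophy at most $\PP$ can carry between two no-slip walls. Kumar (arXiv:2205.03367) proved that in three dimensions the a priori upper bound of order $\PP^{1/3}$ is attained, by designing a network of branching pipes. We give a short, self-contained proof of this theorem. Our flow is an explicit sum of planar flows whose planes turn by a right angle from each scale to the next, and its heat transfer is estimated by integration by parts and the Cauchy--Schwarz inequality. The argument needs no pipe geometry, Green's function or variational principle. It also improves the prefactor in narrow domains from $l_x^{8/3}$ to the optimal $l_x^{4/3}$, where $l_x$ is the shorter horizontal period.
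\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Motivation}
Stirring the fluid between a hot wall and a cold wall speeds up the exchange of heat. In a viscous fluid this costs a power proportional to the enstrophy of the flow. One would like to know how much heat transfer a given power can buy, and which flows deliver it. In three dimensions the scaling law is known, but the flow used to attain it takes many pages to define and to analyze. The purpose of this paper is to attain it with a flow that can be written in one line and checked by hand.

\subsection{Problem setup}
We use the nondimensional formulation of \cite{Kumar}. With $\mathbb{T}_l=\mathbb{R}/l\mathbb{Z}$, let
\[
\Omega\coloneqq\mathbb{T}_{l_x}\times\mathbb{T}_{l_y}\times(-1/2,1/2),\qquad 0<l_x\le l_y,\qquad \ell\coloneqq\min\{l_x,1\},
\]
and write $\langle\,\cdot\,\rangle$ for the average over $\Omega$. A steady velocity field $\bs{u}$ determines a temperature $T$ through
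\begin{equation}\label{eq:T}
\bs{u}\cdot\nabla T=\Delta T\ \text{ in }\Omega,\qquad T|_{z=-1/2}=1,\qquad T|_{z=1/2}=0 .
\end{equation}
Its heat transfer is $Q(\bs{u})\coloneqq\langle|\nabla T|^2\rangle$, and the quantity to be estimated is
\[
\Qm(\PP)\coloneqq\sup\left\{Q(\bs{u})\;:\;\bs{u}\in L^\infty\cap H^1_0(\Omega;\mathbb{R}^3),\ \ \nabla\cdot\bs{u}=0,\ \ \langle|\nabla\bs{u}|^2\rangle\le\PP\right\}.
\]

\subsection{Previous work and the present results}
Hassanzadeh, Chini and Doering \cite{HCD} posed the wall-to-wall problem. Doering and Tobasco \cite{DT} proved that $\Qm(\PP)\le 1+C\PP^{1/3}$ with a universal constant $C$. In \cite{TD,DT} they also built two-dimensional branching flows, related to the multiscale fields of Busse \cite{Busse}, whose heat transfer is at least of order $\PP^{1/3}/\log^{4/3}\PP$. Computations by Motoki, Kawahara and Shimizu \cite{MKS} indicated that the logarithm is absent in three dimensions. Kumar \cite[Theorem 1.1]{Kumar} proved this: there are universal constants $C',\PP_0'>0$ such that
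\begin{equation}\label{eq:Kumar}
\Qm(\PP)\ge C'\,\frac{l_x^{8/3}}{1+l_x^{8/3}}\,\PP^{1/3}\qquad\text{for}\quad \PP\ge\frac{1+l_x^2}{l_x^2}\,\PP_0' .
\end{equation}
Later work has treated related problems, including passive vectors \cite{KumarVector}, energy-constrained cooling \cite{BF} and stochastic velocity fields \cite{FLN}. We know of no proof of \eqref{eq:Kumar} other than the original one. We give a new proof, of a slightly stronger statement.

\begin{theorem}[Steady three-dimensional transport]\label{thm:main}
There is a universal constant $c>0$ such that
\begin{equation}\label{eq:main}
\Qm(\PP)\ge c\,\ell^{4/3}\,\PP^{1/3}\qquad\text{for every }\PP>0 .
\end{equation}
Moreover, $\Qm(\PP)\ge c\,\PP^{1/3}$ whenever $\PP\ge\ell^{-6}$.
\end{theorem}

\begin{remark}
Since $\ell^{4/3}\ge\ell^{8/3}\ge l_x^{8/3}/(1+l_x^{8/3})$, the bound \eqref{eq:main} implies \eqref{eq:Kumar} with $C'=c$ and any $\PP_0'>0$.
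\end{remark}

\subsection{Overview and philosophy of the proof}

\subsubsection{The strategy}
The general strategy comes from earlier work. As in \cite{TD,DT}, we bound the heat transfer from below by pairing the flow with a test function $\xi$, and we refine the flow toward the walls by adding up cut-off streamfunctions. From \cite{Kumar} we take the key insight that in three dimensions the rising and the sinking fluid can branch without meeting. One can then have $\bs{u}\cdot\nabla\xi=0$ outside boundary layers of thickness $\delta$, with length scales comparable to the distance from the wall. What is new here is the way this is achieved.

\subsubsection{Crossed channels}
There are two obvious situations in which $\bs{u}\cdot\nabla\xi=0$:
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item $\xi$ depends on a single horizontal coordinate, and $\bs{u}$ has no component in that direction;
\item $\bs{u}$ is vertical, and $\xi$ varies with $z$ only where the fluid is at rest.
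\end{enumerate}
We alternate between them. A layer of type (A) contains parallel horizontal channels. Every other channel carries rising fluid and has $\xi=1$, and the rest carry sinking fluid and have $\xi=0$. Fluid can be redistributed freely along each channel. The next such layer has channels at right angles to these and about four times finer, as in a woodpile. In between lies a layer of type (B), where the fluid moves only at the crossings of two rising channels or of two sinking channels (figure \ref{fig:cross}). At these crossings the two stripe patterns of $\xi$ agree, so we can interpolate from one pattern to the other.

Switching direction at each scale is a familiar device in time-dependent mixing; see for instance \cite{DEIJ}. Crossed layers of coarse and fine channels also occur in manifold microchannel heat exchangers \cite{HE}. We use no result from either subject.

\begin{figure}[ht]
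\centering
\begin{tikzpicture}[scale=0.34]
\fill[red!60] (1,0) rectangle (3,8);
\fill[blue!60] (5,0) rectangle (7,8);
\foreach \k in {0,2,4,6}{
  \fill[red!60] (12,\k+0.25) rectangle (14,\k+0.75);
  \fill[blue!60] (16,\k+1.25) rectangle (18,\k+1.75);
  \fill[red!60] (22,\k+0.25) rectangle (30,\k+0.75);
  \fill[blue!60] (22,\k+1.25) rectangle (30,\k+1.75);
}
\foreach \k in {0,11,22}{\draw (\k,0) rectangle (\k+8,8);}
\node at (4,-1.1) {(a)};
\node at (15,-1.1) {(b)};
\node at (26,-1.1) {(c)};
\end{tikzpicture}
\caption{Three horizontal sections, successively closer to a wall, with rising fluid in red and sinking fluid in blue. The channels in (a) are joined to those in (c) through the crossings in (b).}
\label{fig:cross}
\end{figure}

\subsubsection{Comparison with branching pipe flows}
The construction in \cite{Kumar} lays out a skeleton of pipes, mollifies measures on it, inserts reducers, glues rescaled copies along a tree and checks that they are disjoint. All of this is replaced by the formula \eqref{eq:fields}. The heat transfer in \cite{Kumar} is then estimated through the variational principle of \cite{DT}, whose nonlocal term is controlled by pointwise bounds on the Green's function of the slab. For our fields $\bs{u}\cdot\nabla\xi$ is an explicit $z$-derivative, and these two steps reduce to the identity \eqref{eq:identity}.

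\subsection{Organization of the paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:proof} lists the three properties required of the flow and deduces Theorem \ref{thm:main} from them. Section \ref{sec:construction} constructs the flow, which completes the proof. Section \ref{sec:discussion} comments on narrow domains, side walls and the planar problem.

\section{Notation and preliminaries}\label{sec:notation}
We write $X\lesssim Y$ if $X\le CY$ for a universal constant $C$. The distance to the nearer wall is $d\coloneqq 1/2-|z|$, and a prime denotes ${\rm d}/{\rm d}z$. The space $C_c^\infty(\Omega)$ consists of the smooth, horizontally periodic functions that vanish near both walls.

For bounded divergence-free $\bs{u}$, the Lax--Milgram lemma gives a unique weak solution $T\in H^1(\Omega)$ of \eqref{eq:T}. We use only two facts about it. The first is the weak form of the equation,
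\begin{equation}\label{eq:weak}
\langle\nabla T\cdot\nabla\xi\rangle=\langle T\,\bs{u}\cdot\nabla\xi\rangle\qquad\text{for all }\xi\in C_c^\infty(\Omega).
\end{equation}
The second follows from the boundary values of $T$:
\begin{equation}\label{eq:drop}
-\langle m\,\partial_zT\rangle=\langle m\rangle\qquad\text{for all bounded }m=m(x,y).
\end{equation}
Taking $m=1$ shows that $Q(\bs{u})\ge\langle\partial_zT\rangle^2=1$.

\section{From the flow to the heat transfer: Proof of Theorem \ref{thm:main}}\label{sec:proof}
The following proposition is proved in section \ref{sec:construction}.

\begin{proposition}\label{prop:flow}
Let $\delta=4^{-N}\ell$, where $N\ge1$ is an integer. There exist $\bs{v}\in C_c^\infty(\Omega;\mathbb{R}^3)$ and $\xi\in C_c^\infty(\Omega)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\nabla\cdot\bs{v}=0$,
\item $\bs{v}\cdot\nabla\xi=m(x,y)\,\beta'(z)$,
\item $\langle|\nabla\bs{v}|^2+|\nabla\xi|^2\rangle\lesssim\ell^{-2}+\delta^{-1}$.
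\end{enumerate}
Here $\langle m\rangle=1$ and $|m|\lesssim1$, while $\beta$ is smooth, takes values in $[0,1]$, vanishes near the walls and equals $1$ where $d\ge\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\ell^4\PP<1$, then \eqref{eq:main} follows from $Q\ge1$. Assume therefore that $\ell^4\PP\ge1$. Then $\PP^{-1/3}\le\ell$, so we can choose $N\ge1$ with
\[
\tfrac14\PP^{-1/3}\le\delta<\PP^{-1/3}.
\]
Let $E>0$ be the left side of (iii), and put $\bs{u}\coloneqq A\bs{v}$ with $A\coloneqq(\PP/E)^{1/2}$. This flow is admissible in the definition of $\Qm(\PP)$. By \eqref{eq:weak}, (ii) and an integration by parts in $z$, its temperature satisfies
\[
A^{-1}\langle\nabla T\cdot\nabla\xi\rangle=\langle T\,m\beta'\rangle=-\langle m\beta\,\partial_zT\rangle .
\]
Since $-\langle m\,\partial_zT\rangle=1$ by \eqref{eq:drop}, this can be rewritten as
\begin{equation}\label{eq:identity}
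1=\left\langle\nabla T\cdot\left(A^{-1}\nabla\xi-m(1-\beta)\,\bs{e}_z\right)\right\rangle .
\end{equation}
The function $m(1-\beta)$ is bounded by a universal constant and vanishes where $d\ge\delta$. The Cauchy--Schwarz inequality, (iii) and the choice of $\delta$ now give
\[
\frac{1}{Q(\bs{u})}\lesssim\frac{E^2}{\PP}+\delta\lesssim\frac{1}{\ell^4\PP}+\frac{1}{\delta^2\PP}+\delta\lesssim\frac{1}{\ell^4\PP}+\frac{1}{\PP^{1/3}} .
\]
As $\ell^4\PP\ge1$ and $\ell\le1$, both terms on the right are at most $(\ell^4\PP)^{-1/3}$. This proves \eqref{eq:main}. If $\PP\ge\ell^{-6}$, then $\ell^4\PP\ge\PP^{1/3}\ge1$, and the same estimate gives $1/Q(\bs{u})\lesssim\PP^{-1/3}$.
\end{proof}

\section{Construction of the crossed channel flow: Step I and Step II}\label{sec:construction}
In Step I we define the horizontal patterns of figure \ref{fig:cross}, and in Step II we stack them. The length scale of level $j\ge0$ is $h_j\coloneqq4^{-j}\ell$, so that $\delta=h_N$.

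\subsection{Step I: The horizontal patterns}
Fix smooth $1$-periodic functions $p,q\ge0$ of mean one, supported modulo $1$ in $(\frac18,\frac38)$ and $(\frac58,\frac78)$ respectively. Fix also a smooth $1$-periodic function $s$ equal to $1$ on the first interval and to $0$ on the second. Thus
\begin{equation}\label{eq:pqs}
sp=p,\qquad sq=0 .
\end{equation}
The lengths $a\coloneqq l_x/\lceil l_x/\ell\rceil$ and $b\coloneqq l_y/\lceil l_y/\ell\rceil$ lie in $[\ell/2,\ell]$ and divide $l_x$ and $l_y$ respectively. To level $j$ we assign a coordinate, a unit vector and a period,
\[
(x_j,\bs{e}_j,\lambda_j)\coloneqq
\begin{cases}
(x,\ \bs{e}_x,\ 4^{-j}a)&\text{for even }j,\\
(y,\ \bs{e}_y,\ 4^{-j}b)&\text{for odd }j,
\end{cases}
\]
and three functions of the single variable $x_j$,
\[
(p_j,q_j,s_j)\coloneqq
\begin{cases}
(p,q,s)(x_j/\lambda_j)&\text{for }j\le N,\\
(q,q,0)(x_j/\lambda_j)&\text{for }j>N.
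\end{cases}
\]
The functions $p_j$ and $q_j$ describe the rising and the sinking channels. They coincide beyond level $N$, which will close the flow near the walls.

The vertical velocity between levels $j$ and $j+1$ will be
\[
W_j\coloneqq p_jp_{j+1}-q_jq_{j+1}.
\]
Note that $W_{N+1}=0$ and $s_{N+1}=0$. By \eqref{eq:pqs}, we have $W_js_j=p_jp_{j+1}$ for $j\le N$ and $W_js_{j+1}=p_jp_{j+1}$ for $j<N$. Hence
\begin{equation}\label{eq:cross}
W_j\,(s_j-s_{j+1})=
\begin{cases}
0&\text{for }j<N,\\
p_Np_{N+1}&\text{for }j=N.
\end{cases}
\end{equation}

For $j\ge1$, the coordinates $x_{j-1}$ and $x_{j+1}$ are the same. The streamfunction
\begin{equation}\label{eq:psi}
\psi_j\coloneqq p_j(x_j)\int_0^{x_{j+1}}(p_{j-1}-p_{j+1})(t)\,{\rm d}t\;-\;q_j(x_j)\int_0^{x_{j+1}}(q_{j-1}-q_{j+1})(t)\,{\rm d}t
\end{equation}
therefore satisfies
\begin{equation}\label{eq:dpsi}
\bs{e}_{j+1}\cdot\nabla\psi_j=W_{j-1}-W_j .
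\end{equation}
Both integrands in \eqref{eq:psi} are uniformly bounded, $\lambda_{j-1}$-periodic and of mean zero. So both integrals are $\lambda_{j-1}$-periodic and $O(h_j)$. All the functions above are thus smooth on $\mathbb{T}_{l_x}\times\mathbb{T}_{l_y}$, and since $h_j/2\le\lambda_j\le h_j$,
\begin{equation}\label{eq:sizes}
|\psi_j|\lesssim h_j,\qquad |\nabla\psi_j|+|W_j|+|s_j|\lesssim1,\qquad |\nabla W_j|+|\nabla s_j|\lesssim h_j^{-1}.
\end{equation}

\subsection{Step II: Stacking the patterns. Proof of Proposition \ref{prop:flow}}
Fix a smooth $\chi:\mathbb{R}\to[0,1]$ with $\chi(t)=0$ for $t\le1/2$ and $\chi(t)=1$ for $t\ge1$. For $j\ge1$, set
\[
\alpha_j(z)\coloneqq\chi(d/h_j),\qquad\beta_j(z)\coloneqq\chi(2d/h_j).
\]
These cutoffs vanish near the walls. They equal $1$ near $z=0$, because $h_j\le1/4$, and so they are smooth. We define
\begin{equation}\label{eq:fields}
\boxed{\;\bs{v}\coloneqq\sum_{j=1}^{N+1}\Big[\alpha_j\,(W_{j-1}-W_j)\,\bs{e}_z-\alpha_j'\,\psi_j\,\bs{e}_{j+1}\Big],\qquad
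\xi\coloneqq\sum_{j=1}^{N}\beta_j\,(s_j-s_{j+1}).\;}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Both fields are smooth and vanish near the walls. By \eqref{eq:dpsi}, each term of $\bs{v}$ is divergence-free, which proves (i).

As $d$ decreases from $h_1$ to $h_{N+1}/2$, the cutoffs fall from $1$ to $0$ one at a time, in the order $\alpha_1,\beta_1,\alpha_2,\dots,\beta_N,\alpha_{N+1}$. The transitions of $\alpha_j$ and $\beta_j$ take place, respectively, in the layers
\[
\mathcal{A}_j\coloneqq\{h_j/2\le d\le h_j\}\quad(1\le j\le N+1),\qquad
\mathcal{B}_j\coloneqq\{h_{j+1}\le d\le h_j/2\}\quad(1\le j\le N).
\]
The sums in \eqref{eq:fields} therefore telescope. Using $W_{N+1}=s_{N+1}=0$, we obtain the following table, which covers all of $\Omega$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{region}&\bs{v}&\xi\\ \hline
d\ge h_1&W_0\,\bs{e}_z&s_1\\
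\mathcal{A}_j&\big(W_j+\alpha_j(W_{j-1}-W_j)\big)\bs{e}_z-\alpha_j'\psi_j\,\bs{e}_{j+1}&s_j\\
\mathcal{B}_j&W_j\,\bs{e}_z&s_{j+1}+\beta_j(s_j-s_{j+1})\\
d\le h_{N+1}/2&\bs{0}&0
\end{array}
\]
In the first two rows $\bs{v}\cdot\nabla\xi=0$, because $\nabla s_j$ is parallel to $\bs{e}_j$, which is orthogonal to $\bs{e}_z$ and to $\bs{e}_{j+1}$. In $\mathcal{B}_j$ we have $\bs{v}\cdot\nabla\xi=\beta_j'\,W_j(s_j-s_{j+1})$. Since $\beta_N'$ vanishes outside $\mathcal{B}_N$, it follows from \eqref{eq:cross} that
\[
\bs{v}\cdot\nabla\xi=p_Np_{N+1}\,\beta_N'\qquad\text{throughout }\Omega .
\]
This is (ii) with $\beta=\beta_N$ and $m=p_Np_{N+1}$. The two factors of $m$ are uniformly bounded, depend on different variables and have mean one, so $|m|\lesssim1$ and $\langle m\rangle=1$.

Finally, $|\alpha_j'|+|\beta_j'|\lesssim h_j^{-1}$ and $|\alpha_j''|\lesssim h_j^{-2}$. By the table and \eqref{eq:sizes}, the quantity $|\nabla\bs{v}|+|\nabla\xi|$ is $O(\ell^{-1})$ where $d\ge h_1$, and $O(h_j^{-1})$ in $\mathcal{A}_j$ and $\mathcal{B}_j$. Each of these layers occupies a fraction at most $h_j$ of $\Omega$. Hence
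\[
\langle|\nabla\bs{v}|^2+|\nabla\xi|^2\rangle\lesssim\ell^{-2}+\sum_{j=1}^{N+1}h_j^{-1}\lesssim\ell^{-2}+\delta^{-1},
\]
which is (iii).
\end{proof}

\section{Discussion}\label{sec:discussion}
The proof of Theorem \ref{thm:main} is complete. We end with three comments on its scope.

\subsection{Narrow domains}
The factor $\ell^{4/3}$ in \eqref{eq:main} is optimal among prefactors that depend only on $l_x$. To see this, let $l_x=l_y=\ell\le1$, let $\bs{u}$ be admissible, and put $\theta\coloneqq T-(1/2-z)$. Testing \eqref{eq:T} with $\theta$ gives $Q(\bs{u})-1=\langle|\nabla\theta|^2\rangle=\langle u_z\theta\rangle$. By incompressibility, $u_z$ has mean zero on horizontal planes, so we may subtract from $\theta$ its horizontal mean in the last expression. The Poincar\'e inequality on these planes, applied to both factors, yields
\[
\langle|\nabla\theta|^2\rangle\le\ell^2\,\PP^{1/2}\langle|\nabla\theta|^2\rangle^{1/2},\qquad\text{and hence}\qquad\Qm(\PP)\le1+\ell^4\PP .
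\]
At $\PP=\ell^{-4}$ the two sides of \eqref{eq:main} are therefore comparable. The same estimate shows that the threshold $\ell^{-6}$ in Theorem \ref{thm:main} has the right order as $\ell\to0$.

\subsection{Side walls}
Kumar \cite{Kumar} remarks that \eqref{eq:Kumar} also holds in a closed box with insulating no-slip side walls. The same is true of Theorem \ref{thm:main}. Each $p_j$, each $q_j$ and each integral in \eqref{eq:psi} vanishes when its variable is near $a\mathbb{Z}$ (for $x$) or near $b\mathbb{Z}$ (for $y$). So $\bs{v}$ restricts to a compactly supported field in $(0,l_x)\times(0,l_y)\times(-1/2,1/2)$. With insulating side walls, \eqref{eq:weak} requires $\xi$ to vanish only at the top and the bottom, and section \ref{sec:proof} applies unchanged.

\subsection{The two-dimensional problem}
Every term of $\bs{v}$ in \eqref{eq:fields} moves fluid within parallel vertical planes, but the proof depends on consecutive terms using perpendicular planes. It therefore does not bear on the conjecture of \cite{Kumar} that $\Qm(\PP)=o(\PP^{1/3})$ in two dimensions.

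\end{document}
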